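\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear, round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Short proofs for persistence diagrams of stationary sequences]{Short proofs of the limit theorems \\ for persistence diagrams of stationary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

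\begin{document}

\begin{abstract}
We give short proofs of Thomas's strong law of large numbers and central limit theorem for the sublevel set persistence diagram of a stationary sequence. The strong law follows from Birkhoff's theorem once each point of the diagram is attached to the time index at which it dies. The central limit theorem follows by repeatedly halving the sample, because a cut changes a persistent Betti number by at most one. It needs no covariance expansion and no limit theorem for dependent variables. Both arguments use fewer hypotheses than the original ones: the moment condition and the condition on partial maxima disappear, and the mixing rate is relaxed to $\sum_j \rho(2^j)<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The sublevel set persistence diagram of a time series records the levels at which its valleys appear and merge. Summaries of this diagram serve as features in signal analysis, for instance in the study of heart rate variability \citep{chung2021}, and inference with them calls for a limit theory. Such a theory was developed for diagrams of stationary point processes by \citet{hiraoka2018}. For stationary sequences it is due to \citet{thomas2024}, who proved two main results. One is a strong law of large numbers (SLLN) for the normalized diagram of an ergodic sequence, valid also for certain unbounded test functions (Theorems 3.1 and 3.8 there). The other is a central limit theorem (CLT) for step functions under $\rho$-mixing (Theorem 4.6 there).

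The original proofs, which are the only ones we know of, begin by expanding a persistent Betti number over the positions and lengths of runs. For the SLLN, the limit is constructed by a tightness argument, identified on a convergence-determining class of rectangles, and extended to unbounded functions by a separate tail estimate. For the CLT, the run lengths are truncated and the triangular array theorem of \citet{neumann2013} is applied. Identifying the variance and removing the truncation then takes a long analysis of fourfold sums of covariances and their boundary terms.

In this article we replace these steps by two deterministic observations.
\begin{enumerate}
\item Each finite point of the diagram can be written as $(B_k,X_k)$ for its own index $k$, and enlarging the sample can only lower $B_k$. The limiting diagram is therefore the law of a single random point, and one application of the ergodic theorem handles bounded and unbounded functions together.
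\item Cutting the sample in two changes a persistent Betti number by at most one. Under $\rho$-mixing its characteristic function therefore almost factors over the two halves, and the errors are summable under repeated halving.
\end{enumerate}
The only limit theorems we quote are Birkhoff's ergodic theorem, the portmanteau theorem and L\'evy's continuity theorem \citep[see][]{kallenberg}. No result of \citet{thomas2024} is used.

The ingredients have a history. The pairing in (1) is the elder rule \citep{edelsbrunner2010} in its one-dimensional form, as described for example by \citet{boutry2022}. It is also essentially the definition of rainflow cycles given by \citet{rychlik1987} in fatigue analysis. Our use of the ergodic theorem follows the standard proof of the theorem of \citet{maker1940}. Bounds on the change of persistent Betti numbers under a modification of the complex are basic to \citet{hiraoka2018}. CLTs for other functionals that are additive up to a bounded error, namely quasimorphisms, were obtained by \citet{calegari2010} and \citet{bjorklund2011} with Markov chain and martingale methods. The rate $\sum_j\rho(2^j)<\infty$ and the dyadic variance bound come from the theory of $\rho$-mixing sums; see \citet{ibragimov1975}, \citet{peligrad1987} and, for recent refinements, \citet{matsui2026}. Measuring a difference of characteristic functions against $u^2$ amounts to using the Fourier metric of \citet{gabetta1995}, and proofs of the classical CLT by doubling are well known \citep[see][]{chin2026}. Our contribution is to combine these ideas into short proofs for persistence diagrams.

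Section~\ref{s:background} sets up notation and states the two observations. The SLLN (Theorems~\ref{t:strong} and~\ref{t:unbounded}) is proved in Section~\ref{s:slln}. In Section~\ref{s:clt} we state the CLT (Theorem~\ref{t:clt}) and reduce it to a proposition on almost additive functionals. Section~\ref{s:discuss} compares our hypotheses with the original ones, and Section~\ref{s:proofs} contains the two deferred proofs.

\section{Background}\label{s:background}

We write $x\vee y$ and $x\wedge y$ for the maximum and minimum, $\mu(f)$ for $\int f\,d\mu$, and $\|\cdot\|$ for the norm of $L^2(\P)$. Weak convergence is denoted by $\Rightarrow$. Intervals of indices are nonempty intervals of integers.

\subsection{Homology}

Let $(X_k)$ be a real sequence and $I$ a finite interval. For $t\in\R$, let $K_I(t)$ be the graph with vertices $\{k\in I: X_k\le t\}$ in which consecutive integers are joined. We call its connected components the \emph{$t$-runs} of $I$. They form a basis of the homology $H_0(K_I(t))$ with coefficients in $\Z_2$. For $s\le t$, the map $H_0(K_I(s))\to H_0(K_I(t))$ induced by inclusion sends each $s$-run to the $t$-run containing it. Its rank, the \emph{persistent Betti number}, is therefore
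\begin{equation}\label{e:runs}
\beta_I^{s,t}=\#\{\text{$t$-runs of $I$ that contain an index $k$ with } X_k\le s\}.
\end{equation}

\begin{lemma}\label{l:cut}
If $I$ and $J$ are disjoint adjacent finite intervals, then $\beta_I^{s,t}+\beta_J^{s,t}-\beta_{I\cup J}^{s,t}\in\{0,1\}$.
\end{lemma}

\begin{proof}
Joining $I$ to $J$ merges at most one pair of $t$-runs and leaves the others unchanged. The count \eqref{e:runs} drops by one if both merged runs were counted, and is unchanged otherwise.
\end{proof}

\subsection{Persistent homology and representations}

Set $\Delta:=\{(b,d):-\infty<b<d\le\infty\}$ and $\tilde\Delta:=\Delta\cap\R^2$. For real $s\le t$ let $Q_{s,t}:=(-\infty,s]\times(t,\infty]$. The \emph{persistence diagram} $\xi_I$ is the finite counting measure on $\Delta$ that satisfies
\begin{equation}\label{e:diagram}
\xi_I(Q_{s,t})=\beta_I^{s,t},\qquad s\le t
\end{equation}
\citep{edelsbrunner2010}. These values determine $\xi_I$, since the quadrants form a generating $\pi$-system and countably many of them cover $\Delta$. We write $\tilde\xi_I$ for the restriction to $\tilde\Delta$, and abbreviate $\xi_{0,n}:=\xi_{[1,n]}$ and $\tilde\xi_{0,n}:=\tilde\xi_{[1,n]}$.

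Now let $I$ be any interval, possibly infinite, and let $k\in I$. Walk away from $k$ in each direction until the sequence climbs above $X_k$ (on the right, until it reaches $X_k$) or $I$ ends, and record the lowest value seen:
\begin{align*}
L_k^I&:=\inf\{X_i: i\in I,\ i\le k,\ X_j\le X_k \text{ for all } i\le j<k\},\\
R_k^I&:=\inf\{X_i: i\in I,\ i\ge k,\ X_j< X_k \text{ for all } k<j\le i\}.
\end{align*}
Put $B_k^I:=L_k^I\vee R_k^I$, so that $B_k^I\le X_k$. The different treatment of the two sides only serves to break ties. The following form of the elder rule is proved in Section~\ref{s:proofs}.

\begin{proposition}\label{p:pairing}
For every real sequence and every finite interval $I$,
\[
\xi_I=\delta_{(\min_{k\in I}X_k,\ \infty)}+\sum_{k\in I}\ind{B_k^I<X_k}\,\delta_{(B_k^I,\,X_k)}.
\]
\end{proposition}

\subsection{Probability and persistence}

From now on $\X=(X_1,X_2,\dots)$ is strictly stationary with marginal distribution function $F$. We call it \emph{ergodic} if every shift-invariant Borel set of sequences has probability $0$ or $1$. Our claims depend only on the law of $\X$, so we may extend it to a stationary sequence indexed by $\Z$. The extension is ergodic if $\X$ is.

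Set $B_k:=B_k^{\Z}$. Let $N_k$ be the least $r$ such that both $[k-r,k-1]$ and $[k+1,k+r]$ contain an index $j$ with $X_j>X_k$. Shrinking the interval shortens the two walks, and neither walk passes such an index. Hence
\begin{equation}\label{e:mono}
B_k\le B_k^I\le X_k,\qquad\text{and}\qquad B_k^I=B_k\ \text{ if } [k-N_k,k+N_k]\subset I.
\end{equation}

\begin{lemma}\label{l:finite}
If $\X$ is ergodic and $F$ is continuous, then $N_0<\infty$ a.s.\ and $p:=\P(B_0<X_0)>0$.
\end{lemma}

\begin{proof}
By the ergodic theorem, almost surely every rational $q$ with $F(q)<1$ is exceeded at both positive and negative times. Since $F$ is continuous, almost surely $F(X_0)<1$, and then one such $q$ is larger than $X_0$. Thus $N_0<\infty$.

Next choose $s$ with $0<F(s)<1$. Almost surely the sequence visits both $(-\infty,s]$ and $(s,\infty)$ infinitely often, so $\beta^{s,s}_{[1,n]}\ge2$ for some $n$. By Proposition~\ref{p:pairing} and \eqref{e:mono}, some $k$ then has $B_k<X_k$. Stationarity gives $p>0$.
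\end{proof}

Under these assumptions $B_0$ is finite a.s., and we define the probability measure
\begin{equation}\label{e:limit}
\xi_0:=\P\big((B_0,X_0)\in\cdot\ \big|\ B_0<X_0\big)
\end{equation}
on $\Delta$. It is concentrated on $\tilde\Delta$, and $\tilde\xi_0$ denotes its restriction to that set.

\section{Strong law of large numbers}\label{s:slln}

We show here that \eqref{e:limit} is the limit of the normalized diagrams, first in the weak sense and then against unbounded functions.

\begin{theorem}\label{t:strong}
Let $\X$ be stationary and ergodic with $F$ continuous. Then almost surely, as $n\to\infty$,
\[
\frac{\xi_{0,n}}{\xi_{0,n}(\Delta)}\Rightarrow\xi_0\ \text{ on }\Delta
\qquad\text{and}\qquad
\frac{\tilde\xi_{0,n}}{\tilde\xi_{0,n}(\tilde\Delta)}\Rightarrow\tilde\xi_0\ \text{ on }\tilde\Delta.
\]
\end{theorem}

Everything in this section comes from the following statement.

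\begin{proposition}\label{p:ergodic}
Under the same assumptions, let $f$ and $h$ be Borel functions on $\tilde\Delta$ such that $|f|\le h$, $h(b,d)$ is nonincreasing in $b$, and $\tilde\xi_0(h)<\infty$. Then $n^{-1}\tilde\xi_{0,n}(f)\to p\,\tilde\xi_0(f)$ a.s.
\end{proposition}

\begin{proof}
Extend $f$ and $h$ by zero to the diagonal, and put $H_k:=h(B_k,X_k)$. Then $\E[H_0]=p\,\tilde\xi_0(h)<\infty$, and Proposition~\ref{p:pairing} reads
\[
\tilde\xi_{0,n}(f)=\sum_{k=1}^n f\big(B_k^{[1,n]},X_k\big).
\]
Fix $r\ge1$. By \eqref{e:mono}, the $k$th term differs from $f(B_k,X_k)$ by at most $2H_k$, and the two are equal if $N_k\le r<k\le n-r$. So for $n>2r$,
\[
\frac1n\bigg|\tilde\xi_{0,n}(f)-\sum_{k=1}^n f(B_k,X_k)\bigg|
\le\frac2n\sum_{k=1}^nH_k\ind{N_k>r}+\frac2n\bigg(\sum_{k=1}^rH_k+\sum_{k=n-r+1}^nH_k\bigg).
\]
We apply Birkhoff's theorem. The last term tends to $0$ a.s., because $n^{-1}\sum_{k=1}^n H_k$ has a finite limit. The first term on the right tends to $2\E[H_0\ind{N_0>r}]$, which vanishes as $r\to\infty$ by Lemma~\ref{l:finite}. Finally, $n^{-1}\sum_{k=1}^n f(B_k,X_k)\to\E[f(B_0,X_0)]=p\,\tilde\xi_0(f)$ a.s.
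\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:strong}]
The measures $\xi_{0,n}$ and $\tilde\xi_{0,n}$ differ by one point. Proposition~\ref{p:ergodic} with $h=1$ therefore gives $\xi_{0,n}(A)/n\to p\,\xi_0(A)$ a.s.\ for each Borel set $A\subset\Delta$. As $p>0$, the measures $\mu_n:=\xi_{0,n}/\xi_{0,n}(\Delta)$ satisfy $\mu_n(A)\to\xi_0(A)$ a.s. Almost surely this holds simultaneously for all finite unions $A$ of sets from a countable base of $\Delta$. Every open set $G$ is an increasing union of such sets $A$, so $\liminf_n\mu_n(G)\ge\xi_0(G)$. The portmanteau theorem yields the first claim, and the same argument on $\tilde\Delta$ yields the second.
\end{proof}

\begin{example}
Suppose that $\X$ is i.i.d. Then $p=\P(X_0>X_{-1}\vee X_1)=1/3$. Let $s\le t$ with $F(s)>0$, and condition on $X_0=x>t$. Up to a null set, $B_0\le s$ means that on each side of $0$ the nearest value outside $(s,x]$ is at most $s$. The two sides are independent, so
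\[
\xi_0(Q_{s,t})=3\int_{F(t)}^1\Big(\frac{F(s)}{F(s)+1-v}\Big)^2dv=\frac{3F(s)(1-F(t))}{F(s)+1-F(t)}.
\]
This recovers the formula in Example 3.4 of \citet{thomas2024}.
\end{example}

\subsection{SLLN for unbounded functions}

Thomas treats functions $g(d-b)$ with $g$ continuous, coercive and ``largely nondecreasing''. The last property implies that $g$ is nondecreasing on a half-line, and together with continuity this is all we need.

\begin{theorem}\label{t:unbounded}
Let $\X$ be as in Theorem~\ref{t:strong}. Let $g:[0,\infty)\to[0,\infty)$ be continuous, and nondecreasing on $[a,\infty)$ for some $a\ge0$. If $f(b,d)=g(d-b)$ satisfies $\tilde\xi_0(f)<\infty$, then
\[
\tilde\xi_{0,n}(f)/\tilde\xi_{0,n}(\tilde\Delta)\to\tilde\xi_0(f)\quad\text{a.s.}
\]
\end{theorem}

\begin{proof}
The function $h(b,d):=\max_{[0,d-b]}g$ is nonincreasing in $b$, and $f\le h\le f+\max_{[0,a]}g$. Apply Proposition~\ref{p:ergodic} to $f$ and to the constant $1$, and divide.
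\end{proof}

\section{Central limit theorem}\label{s:clt}

The $\rho$-mixing coefficients of $\X$ are
\[
\rho(k):=\sup|\mathrm{Corr}(U,V)|,
\]
where the supremum runs over all $m\ge1$ and all square-integrable $U$ and $V$ that are measurable with respect to $\sigma(X_1,\dots,X_m)$ and $\sigma(X_{m+k},X_{m+k+1},\dots)$ respectively. They are nonincreasing in $k$. We assume
\begin{equation}\label{e:mixing}
\sum_{j=0}^\infty\rho(2^j)<\infty,
\end{equation}
which is weaker than $\sum_k\rho(k)<\infty$. Just one property of persistence diagrams will matter.

\begin{definition}
Let $\tau_n:\R^n\to\R$ be Borel functions, and put $T_I:=\tau_{|I|}((X_k)_{k\in I})$ for finite intervals $I$. The family $(T_I)$ is \emph{almost additive} if $|T_{\{k\}}|\le1$ for all $k$, and $|T_{I\cup J}-T_I-T_J|\le1$ whenever $I$ and $J$ are disjoint and adjacent.
\end{definition}

\begin{proposition}\label{p:clt}
Let $\X$ be stationary and satisfy \eqref{e:mixing}, and let $(T_I)$ be almost additive. Then $n^{-1}\Var(T_{[1,n]})$ converges to some $\sigma^2\in[0,\infty)$, and
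\[
n^{-1/2}\big(T_{[1,n]}-\E[T_{[1,n]}]\big)\Rightarrow N(0,\sigma^2).
\]
\end{proposition}

We prove this from first principles in Section~\ref{s:proofs}. To apply it, let $\mathcal R$ be the class of rectangles $(s_1,s_2]\times(t_1,t_2]$ with $-\infty<s_1\le s_2\le t_1\le t_2\le\infty$.

\begin{theorem}\label{t:clt}
Let $\X$ be stationary and satisfy \eqref{e:mixing}. Let $f=\sum_{l=1}^ma_l\mathbf 1_{R_l}$ with $a_l\in\R$ and $R_l\in\mathcal R$. Then $I_f:=\lim_n n^{-1}\Var(\xi_{0,n}(f))$ exists and is finite, and
\[
n^{-1/2}\big(\xi_{0,n}(f)-\E[\xi_{0,n}(f)]\big)\Rightarrow N(0,I_f).
\]
The same convergence holds with $\tilde\xi_{0,n}$ in place of $\xi_{0,n}$.
\end{theorem}

\begin{proof}
By inclusion--exclusion, each $\mathbf 1_{R_l}$ is a signed sum of at most four indicators of quadrants $Q_{s,t}$ with $s\le t<\infty$. So \eqref{e:diagram} and Lemma~\ref{l:cut} show that $T_I:=\xi_I(f)/c$ is almost additive for $c:=1+4\sum_l|a_l|$, and Proposition~\ref{p:clt} applies. The last claim follows from $|\xi_{0,n}(f)-\tilde\xi_{0,n}(f)|\le\sup|f|$.
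\end{proof}

\begin{remark}\label{r:smooth}
The same proof covers $f=\int\mathbf 1_{Q_{s,t}}\,\kappa(ds,dt)$ for any finite signed measure $\kappa$ on $\{(s,t)\in\R^2:s\le t\}$, since then $\xi_I(f)=\int\beta_I^{s,t}\,d\kappa$. This includes every $C^2$ function with compact support in $\tilde\Delta$: take $\kappa=-\partial_s\partial_tf\,ds\,dt$.
\end{remark}

\section{Discussion}\label{s:discuss}

Our three theorems contain the corresponding theorems of \citet{thomas2024}. Theorem~\ref{t:strong} asks for a continuous marginal in place of a density, and allows $\P(X_1=X_2)>0$. Theorem~\ref{t:unbounded} omits coercivity and the moment condition $\E[g(2|X_1|)^{1+\epsilon}]<\infty$. Theorem~\ref{t:clt} replaces $\sum_k\rho(k)<\infty$ by \eqref{e:mixing}. It also omits the continuity of $F$, the restrictions on the corners of the rectangles, and the ``max-root summability'' condition on $\P(X_1\vee\dots\vee X_n\le t)$.

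We identify $I_f$ only as a limiting variance. The series for the limiting covariances in Proposition 4.5 of \citet{thomas2024} is a step in the original proof and not part of the statement of the CLT, and we do not rederive it. Remark~\ref{r:smooth} takes the CLT beyond step functions, a direction proposed in that paper. It does not cover unbounded statistics such as persistent entropy, for which the error made by a cut need not be bounded.

\section{Proofs}\label{s:proofs}

It remains to prove Propositions~\ref{p:pairing} and~\ref{p:clt}.

\begin{proof}[Proof of Proposition~\ref{p:pairing}]
It is enough to compare the masses that the two sides give to a quadrant $Q_{s,t}$. Call $i\in I$ \emph{low} if $X_i\le s$. If no index is low, both masses are zero. Otherwise the point at infinity contributes $1$, and we must show that
\[
\beta_I^{s,t}-1=\#\{k\in I:B_k^I\le s,\ X_k>t\}.
\]
By \eqref{e:runs}, the left side counts the pairs of successive low indices $i<i'$ that lie in different $t$-runs, that is, those with $\max_{i\le j\le i'}X_j>t$.

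Now let $X_k>t$. Then $B_k^I\le s$ if and only if both walks from $k$ reach a low index. This means that $k$ lies between two successive low indices $i<i'$, with $X_j\le X_k$ for $i\le j<k$ and $X_j<X_k$ for $k<j\le i'$. In other words, $k$ is the last index at which the maximum over $[i,i']$ is attained. Hence each pair counted on the left gives exactly one $k$ counted on the right, and every such $k$ arises from exactly one pair.
\end{proof}

For the CLT we use the following bound twice.

\begin{lemma}\label{l:halving}
Let $c(1)\ge c(2)\ge\dots\ge0$. If $x_k\le(x_{\lfloor k/2\rfloor}\vee x_{\lceil k/2\rceil})+c(k)$ for all $k\ge2$, then $\sup_kx_k\le x_1+\sum_{j\ge0}c(2^j)$.
\end{lemma}

\begin{proof}
If $2^j<k\le2^{j+1}$, then $\lceil k/2\rceil\le2^j$ and $c(k)\le c(2^j)$. So $\max_{k\le2^{j+1}}x_k\le\max_{k\le2^j}x_k+c(2^j)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:clt}]
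Write $S_I:=T_I-\E[T_I]$ and
\[
S_n:=S_{[1,n]},\qquad \sigma_n:=\|S_n\|/\sqrt n,\qquad \phi_n(u):=\E[e^{\ii uS_n}],\qquad \epsilon(n):=\rho(\lceil n^{1/4}\rceil)+n^{-1/4}.
\]
The function $\epsilon$ is nonincreasing and at most $2$. It satisfies $\sum_j\epsilon(2^j)<\infty$, by \eqref{e:mixing} and the bound $\rho(\lceil2^{j/4}\rceil)\le\rho(2^{\lfloor j/4\rfloor})$. By dominated convergence,
\[
\delta_L:=\sum_{j\ge0}\epsilon(2^jL)\to0,\qquad L\to\infty.
\]

\emph{Step 1: splitting.} Almost additivity gives $|T_I|\le2|I|-1$ by induction. So appending $r$ indices to an interval changes $T$ by at most $2r$. Let $n=l+m$ with $l,m\ge1$, and take $r=\lceil n^{1/4}\rceil$. Define
\[
U:=S_{[1,l]},\qquad V:=S_{[l+r+1,\,n+r]},\qquad W:=S_n-U-V.
\]
Then $U$ and $V$ have the laws of $S_l$ and $S_m$, and they depend on blocks separated by $r$ indices. The variable $T_{[1,n+r]}$ is within $2r$ of $T_{[1,n]}$, and within $2r+1$ of $T_{[1,l]}+T_{[l+r+1,n+r]}$. Thus $W$ is the centered version of a variable bounded by $4r+1\le10n^{1/4}$, and
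\begin{equation}\label{e:W}
\E[W]=0,\qquad\|W\|\le10\,\epsilon(n)\sqrt n.
\end{equation}

\emph{Step 2: $\sigma_n$ is bounded.} Take $l=\lfloor n/2\rfloor$ and $m=\lceil n/2\rceil$, and put $M:=\sigma_l\vee\sigma_m$. By the definition of $\rho$,
\[
\|U+V\|^2\le(1+\epsilon(n))\big(\|U\|^2+\|V\|^2\big)\le(1+\epsilon(n))\,nM^2.
\]
With \eqref{e:W} this gives $\sigma_n\le(1+\epsilon(n))M+10\epsilon(n)$, and hence
\[
\log(1+\sigma_n)\le\log(1+M)+10\epsilon(n).
\]
Lemma~\ref{l:halving} shows that $\sup_n\sigma_n<\infty$.

\emph{Step 3: $\phi_n$ almost factors.} Return to an arbitrary split $n=l+m$, fix $u\in\R$, and write $\psi(y):=e^{\ii uy}-1$. Expanding the products, we see that
\[
\phi_n(u)-\phi_l(u)\phi_m(u)=\E[\psi(U+V)\psi(W)]+\E[\psi(W)]+\Big(\E[\psi(U)\psi(V)]-\E[\psi(U)]\,\E[\psi(V)]\Big).
\]
We have $|\psi(y)|\le|uy|$ and $|\psi(y)-\ii uy|\le u^2y^2/2$. Bound the first term by Cauchy--Schwarz and the second using $\E[W]=0$. The third splits into four covariances of real and imaginary parts, and we bound each using $\rho(r)\le\epsilon(n)$. This gives
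\begin{equation}\label{e:factor}
|\phi_n(u)-\phi_l(u)\phi_m(u)|\le u^2\Big(\|U+V\|\,\|W\|+\tfrac12\|W\|^2+4\epsilon(n)\|U\|\,\|V\|\Big)\le Cu^2n\,\epsilon(n),
\end{equation}
where, by \eqref{e:W} and Step 2, the constant $C$ does not depend on $l$, $m$ or $u$.

\emph{Step 4: halving down to blocks of length $L$.} Fix $L\ge1$ and $u$, and set
\[
x_k:=\frac{|\phi_{kL}(u)-\phi_L(u)^k|}{kL},
\]
so that $x_1=0$. For $k\ge2$, apply \eqref{e:factor} with $l=\lfloor k/2\rfloor L$ and $m=\lceil k/2\rceil L$. Since $|zw-z'w'|\le|z-z'|+|w-w'|$ on the closed unit disc,
\[
x_k\le\frac{l\,x_{\lfloor k/2\rfloor}+m\,x_{\lceil k/2\rceil}}{l+m}+Cu^2\epsilon(kL)\le(x_{\lfloor k/2\rfloor}\vee x_{\lceil k/2\rceil})+Cu^2\epsilon(kL).
\]
Lemma~\ref{l:halving} now yields
\begin{equation}\label{e:power}
|\phi_{kL}(u)-\phi_L(u)^k|\le Cu^2kL\,\delta_L,\qquad k\ge1.
\end{equation}

\emph{Step 5: conclusion.} Fix $\lambda\in\R$ and $L$. Take $u=\lambda/\sqrt n$ and $k=\lfloor n/L\rfloor$, and let $n\to\infty$. Since $|S_n-S_{kL}|\le4L$, we have $\phi_n(u)-\phi_{kL}(u)\to0$. Since $S_L$ is bounded and centered,
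\[
\phi_L(u)^k=\Big(1-\frac{\lambda^2L\sigma_L^2}{2n}+o(1/n)\Big)^k\to e^{-\lambda^2\sigma_L^2/2}.
\]
So \eqref{e:power} implies
\[
\limsup_{n\to\infty}\big|\phi_n(\lambda/\sqrt n)-e^{-\lambda^2\sigma_L^2/2}\big|\le C\lambda^2\delta_L.
\]
Let $\sigma$ be any limit point of the bounded sequence $(\sigma_L)$. Sending $L\to\infty$ along a subsequence on which $\sigma_L\to\sigma$, we get $\phi_n(\lambda/\sqrt n)\to e^{-\lambda^2\sigma^2/2}$ for every $\lambda$. This limit determines $\sigma$, so the whole sequence $\sigma_L$ converges to $\sigma$. L\'evy's continuity theorem gives $S_n/\sqrt n\Rightarrow N(0,\sigma^2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bj\"orklund and Hartnick(2011)]{bjorklund2011}
M.~Bj\"orklund and T.~Hartnick. Biharmonic functions on groups and limit theorems for quasimorphisms along random walks. \emph{Geom. Topol.}, 15:123--143, 2011.

\bibitem[Boutry et~al.(2022)]{boutry2022}
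N.~Boutry, L.~Najman, and T.~G\'eraud. Some equivalence relation between persistent homology and morphological dynamics. arXiv:2205.12546, 2022.

\bibitem[Calegari and Fujiwara(2010)]{calegari2010}
D.~Calegari and K.~Fujiwara. Combable functions, quasimorphisms, and the central limit theorem. \emph{Ergodic Theory Dynam. Systems}, 30:1343--1369, 2010.

\bibitem[Chin(2026)]{chin2026}
C.~W. Chin. A proof of the central limit theorem using the 2-Wasserstein metric. \emph{Enseign. Math. (2)}, 72:147--159, 2026.

\bibitem[Chung et~al.(2021)]{chung2021}
Y.-M. Chung, C.-S. Hu, Y.-L. Lo, and H.-T. Wu. A persistent homology approach to heart rate variability analysis with an application to sleep-wake classification. \emph{Front. Physiol.}, 12:637684, 2021.

\bibitem[Edelsbrunner and Harer(2010)]{edelsbrunner2010}
H.~Edelsbrunner and J.~Harer. \emph{Computational Topology: An Introduction}. American Mathematical Society, 2010.

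\bibitem[Gabetta et~al.(1995)]{gabetta1995}
E.~Gabetta, G.~Toscani, and B.~Wennberg. Metrics for probability distributions and the trend to equilibrium for solutions of the Boltzmann equation. \emph{J. Stat. Phys.}, 81:901--934, 1995.

\bibitem[Hiraoka et~al.(2018)]{hiraoka2018}
Y.~Hiraoka, T.~Shirai, and K.~D. Trinh. Limit theorems for persistence diagrams. \emph{Ann. Appl. Probab.}, 28:2740--2780, 2018.

\bibitem[Ibragimov(1975)]{ibragimov1975}
I.~A. Ibragimov. A note on the central limit theorems for dependent random variables. \emph{Theory Probab. Appl.}, 20:135--141, 1975.

\bibitem[Kallenberg(2002)]{kallenberg}
O.~Kallenberg. \emph{Foundations of Modern Probability}. Springer, second edition, 2002.

\bibitem[Maker(1940)]{maker1940}
P.~T. Maker. The ergodic theorem for a sequence of functions. \emph{Duke Math. J.}, 6:27--30, 1940.

\bibitem[Matsui(2026)]{matsui2026}
M.~Matsui. Can we further improve the central limit theorem for stationary $\rho$-mixing sequences? arXiv:2609.04638, 2026.

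\bibitem[Neumann(2013)]{neumann2013}
M.~H. Neumann. A central limit theorem for triangular arrays of weakly dependent random variables, with applications in statistics. \emph{ESAIM Probab. Stat.}, 17:120--134, 2013.

\bibitem[Peligrad(1987)]{peligrad1987}
M.~Peligrad. On the central limit theorem for $\rho$-mixing sequences of random variables. \emph{Ann. Probab.}, 15:1387--1394, 1987.

\bibitem[Rychlik(1987)]{rychlik1987}
I.~Rychlik. A new definition of the rainflow cycle counting method. \emph{Int. J. Fatigue}, 9:119--121, 1987.

\bibitem[Thomas(2024)]{thomas2024}
A.~M. Thomas. Convergence of persistence diagrams for discrete time stationary processes. arXiv:2407.07326, 2024.

\end{thebibliography}

\end{document}
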